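\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\proof}{\noindent{\bf Proof:}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf #1:}\ }
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cat}{{}^\frown}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CI}{\mathcal I}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CN}{\mathcal N}
\newcommand{\CP}{\mathcal P}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gd}{\mathfrak d}
\newcommand{\gc}{\mathfrak c}
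\newcommand{\gu}{\mathfrak u}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\id}{\mathrm{id}}

\title{Families of functions on N\\ with uncountable bounding number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laflamme asked whether his ZFC constructions of bounded families of functions
with dominating number $\gc$ extend to bounding number $\omega_1$. They do not:
in the iterated Sacks model every P-ideal on $\omega$ is generated by $\aleph_1$
sets, so every family with uncountable bounding number has dominating number
$\aleph_1<\gc$. On the other hand, dominating number $\cof(\CN)$ can always be
reached. We also answer his questions about the Mathias and Matet models, and
list the invariants of bounded families in the Sacks model.
\end{abstract}

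\section{Introduction}

A classical gap is a pair of chains of functions, and it is described by the
cofinalities of these chains; see \cite{Scheepers}. Laflamme \cite{Laf} extended
this description to arbitrary bounded families by attaching to each a bounding
number, a dominating number and an upper bound. His aim was to find out which
values ZFC alone can produce.

For bounding number $1$, $2$ or $\omega$ he obtained every dominating number
between $\gu$ and $\gc$ with a countable upper bound, and every dominating number
between $\omega_1$ and $\gc$ with upper bound at most $\omega_1$
\cite[Propositions 4.2 and 4.10]{Laf}. For uncountable bounding number his
constructions stop at $\gd$. He asked at the end of \cite[\S4.2]{Laf} whether there
is always a family with upper bound at most $\omega_1$, bounding number $\omega_1$
and dominating number $\gc$. In \cite[\S5]{Laf} he asked for such a family, with
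upper bound $\omega_1$, in the Mathias and Matet models.

Our main result, Theorem \ref{main}, gives a negative answer to the first
question, whatever the upper bound and for unbounded families as well:
\begin{quote}\em
In the iterated Sacks model, where $\gc=\aleph_2$, every P-ideal on $\omega$ is
generated by at most $\aleph_1$ sets, and every family of functions with
uncountable bounding number has dominating number $\aleph_1$.
\end{quote}

The closest earlier results that we know concern two special kinds of P-ideals.
Analytic P-ideals have cofinality at most $\cof(\CN)$ (see \cite{HH}), which is
$\aleph_1$ in this model. Its selective ultrafilters are $\aleph_1$-generated
\cite{BL,CP1}, and so are its P-points, by the preservation theorem of \cite{BS}.
The usual argument for an ultrafilter relies on maximality: its trace on a suitable
intermediate model still generates an ultrafilter, which must be the given one.
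We assume neither definability nor maximality. Our tools are the iterated perfect
sets of Kanovei \cite{Kan} and of Ciesielski and Pawlikowski \cite{CP1,CP2}.

Before turning to this model we extend the ZFC constructions. In \S3 we replace
$\gu$ by the optimal value $\gb$, replace ``at most $\omega_1$'' by ``exactly
$\omega_1$'', and reach dominating number $\cof(\CN)$ with bounding number
$\omega_1$. This leads to positive answers in the Mathias and Matet models. The
proof of the main theorem, in \S4, does not depend on \S3.

\section{Notation and Preliminaries}

For $f,g\in\omega^\omega$, the relations $f\le^*g$ and $f<^*g$ mean that the
inequality holds at all but finitely many places, and $f\prec g$ means that $g-f$
tends to $+\infty$. We write $\id$ for the identity function and $1_A$ for the
characteristic function of $A$. Families of functions are nonempty. Put
\[ \CF\dn=\{g:(\forall f\in\CF)\ f\prec g\}, \]
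and call $\CF$ bounded if $\CF\dn\ne\emptyset$. The next three cardinals come from
\cite{Laf}.

\begin{defn}
The bounding number, the dominating number and, for bounded $\CF$, the upper
bound of $\CF$ are
\begin{align*}
\gb(\CF)&=\min\{|\CH|:\CH\sub\CF,\
   \neg(\exists f\in\CF)(\forall h\in\CH)\ h<^*f\},\\
\gd(\CF)&=\min\{|\CH|:\CH\sub\CF,\
   (\forall f\in\CF)(\exists h\in\CH)\ f\le^*h\},\\
\gb\dn(\CF)&=\min\{|\CH|:\CH\sub\CF\dn,\
   \neg(\exists g\in\CF\dn)(\forall h\in\CH)\ g\prec h\}.
\end{align*}
The triple $(\gb(\CF),\gd(\CF),\gb\dn(\CF))$ is the type of $\CF$. A triple is
realized if it is the type of a bounded family.
\end{defn}

The bounding number is $1$, $2$ or infinite, and is at most the dominating
number. The upper bound is $1$ or infinite, because $\CF\dn$ is closed under
finite minima.

Ideals live on countable sets and contain all finite sets. A P-ideal is an ideal
in which every countable subfamily has a $\sub^*$-upper bound. An ideal is tall if
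every infinite set has an infinite subset in it, and $\cof(\CJ)$ is the cofinality
of $(\CJ,\sub^*)$. The symbols $\mathfrak p,\gb,\gd,\gu,\gc$ have their usual
meaning, and $\cof(\CN)$ is the cofinality of the Lebesgue null ideal.

In \cite{Laf} all functions are monotone and families are closed downward under
$\le^*$. The same triples are realized under either convention.

\begin{lemma}
Every realized triple is the type of a downward closed family of monotone
functions, with all three cardinals computed among monotone functions.
\end{lemma}

\proof Fix $v\in\CF\dn$. After finite changes, $f\le v$ for all $f\in\CF$. Let
$e(n)=\sum_{m<n}v(m)$, so that $e+f$ is monotone whenever $f\le v$, and let $\CG$
be the downward closure of $\{e+f:f\in\CF\}$. The bounding and dominating numbers
are unchanged. The set $\{g\in\CF\dn:g\le v\}$ is $\le^*$-coinitial in $\CF\dn$,
and its translate by $e$ is coinitial in $\CG\dn$. So the upper bound is unchanged
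too. \qed

We may therefore use arbitrary functions on any countably infinite set. In
particular we view $\CF\times\CG$ as a family of functions on the disjoint union
of two copies of $\omega$.

\begin{lemma}\label{prod}
If $\CF,\CG$ have types $(\lambda,\kappa,\mu)$ and $(\lambda',\kappa',\mu')$ and
$\kappa$ is infinite, then $\CF\times\CG$ has type
$(\min\{\lambda,\lambda'\},\max\{\kappa,\kappa'\},\min\{\mu,\mu'\})$.
\end{lemma}

\proof The three orderings are computed coordinatewise, and
$(\CF\times\CG)\dn=\CF\dn\times\CG\dn$. \qed

The following consequence of Rothberger's work is \cite[Corollary 4.5]{Laf}.

\begin{lemma}\label{roth}
If $\CF$ is bounded and $\gd(\CF)<\gb$, then $\gb\dn(\CF)$ is uncountable.
\end{lemma}

\proof Let $g_j\in\CF\dn$ for $j\in\omega$. For each $f$ in a dominating subfamily
of size less than $\gb$, choose $h_f(k)$ such that $f(n)+2k\le g_j(n)$ whenever
$j\le k$ and $n\ge h_f(k)$. Let $h$ be strictly increasing and eventually above each
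$h_f$. On $[h(k),h(k+1))$ put $g=\max\{0,\min_{j\le k}g_j-k\}$. Then
$g\in\CF\dn$ and $g\prec g_j$ for all $j$. \qed

\section{Bounded Families}

We first show how to change one coordinate of a type while keeping the other two.

\begin{prop}\label{change}
Suppose that $(\lambda,\kappa,\mu)$ is realized, with $\kappa$ infinite and
$\mu\le\omega_1$. Then so are:
\begin{enumerate}
\item $(\lambda',\kappa,\mu)$, if $\lambda'\in\{1,2,\omega\}$ and
      $\lambda'\le\lambda$;
\item $(\lambda,\kappa',\mu)$, if $\lambda\le\omega$ and $\kappa\le\kappa'\le\gc$;
\item $(\omega_1,\max\{\kappa,\cof(\CN)\},\mu)$, if $\lambda=\omega_1$.
\end{enumerate}
\end{prop}

\proof Let $\CF$ have the given type, and let $E$ be the set of even numbers. The
families
\[ \{0\},\qquad \{k+\id\cdot1_X:k\in\omega,\ X\in\{E,\omega\sm E\}\},\qquad
   \{\mbox{constant functions}\} \]
have bounding numbers $1$, $2$ and $\omega$. They are countable, so their upper
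bounds are uncountable. Multiplying $\CF$ by them proves 1.

For the other parts fix $v\in\CF\dn$. Given an ideal $\CJ$ in which any fewer than
$\lambda$ sets have a $\sub^*$-upper bound, put
\[ \CG=\{f+v\cdot1_A:f\in\CF,\ A\in\CJ\}. \]
This family is bounded and $\gb(\CG)\ge\lambda$. If
$f+v\cdot1_A\le^*f'+v\cdot1_{A'}$ then $A\sub^*A'$, since $f'\prec v$. Hence
$\cof(\CJ)\le\gd(\CG)\le\kappa\cdot\cof(\CJ)$, and $\CF\times\CG$ has type
$(\lambda,\max\{\kappa,\cof(\CJ)\},\mu')$ for some $\mu'\le\mu$.

If $\CJ$ is tall then $\mu'=\mu$. Indeed, if $g-f-v$ is bounded above on an
infinite set, then it is bounded above on an infinite member of $\CJ$. Thus
$\CG\dn=v+\CF\dn$ up to finite changes.

Part 3 follows by taking the ideal of sets of density zero, which is a tall
P-ideal of cofinality $\cof(\CN)$ by Fremlin \cite{Fremlin}.

For part 2 fix an almost disjoint family $\{A_\alpha:\alpha<\kappa'\}$. If
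$\kappa'<\gb$, use the ideal it generates; Lemma \ref{roth} gives
$\mu'=\mu=\omega_1$. If $\kappa'\ge\gb$, take a proper tall ideal $\mathcal T$ with
$\mathfrak p\le\gb$ generators. Let $\CJ$ be generated on $\omega\times\omega$ by
the sets $T\times\omega$ for $T\in\mathcal T$ and the sets $\omega\times A_\alpha$.
It is tall, and each of its members almost contains only finitely many of the
sets $\omega\times A_\alpha$. Its cofinality is therefore $\kappa'$. \qed

\subsection{Families with a countable upper bound}

\begin{prop}\label{ctble}
Let $\mu\in\{1,\omega\}$.
\begin{enumerate}
\item For $\lambda\in\{1,2,\omega\}$, the triple $(\lambda,\kappa,\mu)$ is realized
      if and only if $\gb\le\kappa\le\gc$.
\item The triples $(\omega_1,\gb,\mu)$ and $(\omega_1,\cof(\CN),\mu)$ are realized.
\end{enumerate}
\end{prop}

\proof We start from Rothberger's gap (see \cite{Scheepers}): a
$\prec$-decreasing sequence $\la r_\alpha:\alpha<\gb\ra$ of functions
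$r_\alpha\le\id$ tending to infinity, such that no function tending to infinity is
$\le^*$ all of them. The chain $\{\id-r_\alpha:\alpha<\gb\}$ has type
$(\gb,\gb,1)$, the last value being witnessed by $\id$.

Now let $f_\alpha=\id\cdot(\id-r_\alpha)$ and $\CF=\{f_\alpha:\alpha<\gb\}$. The
functions $n\cdot\max\{n-k,0\}$, for $k\in\omega$, belong to $\CF\dn$. If
$g\in\CF\dn$ were $\prec$ all of them, then $\lfloor(n^2-g(n))/n\rfloor$ would tend
to infinity and be $\le^*$ every $r_\alpha$. So the upper bound is countable. It
is not $1$, since $f_\alpha+\id\le^*f_{\alpha+1}$ allows us to subtract $\id$ from
any member of $\CF\dn$. Thus $\CF$ has type $(\gb,\gb,\omega)$.

Part 1 now follows from Proposition \ref{change} and Lemma \ref{roth}. The chain
$\{f_\alpha:\alpha<\omega_1\}$ also has infinite upper bound, for the reason just
given. Multiplying by it realizes $(\omega_1,\gb,\mu)$, and Proposition
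\ref{change} completes part 2. \qed

\subsection{Families with upper bound $\omega_1$}

When $\gb=\omega_1$, Lemma \ref{roth} no longer shows that the lower half of a
Hausdorff gap has uncountable upper bound. We then use the principle
$\diamondsuit(\gb)$ of Moore, Hru\v s\'ak and D\v zamonja \cite{MHD}. It says that
for every $F:2^{<\omega_1}\to\omega^\omega$ which is Borel on each level, there are
$d_\delta\in\omega^\omega$ for $\delta<\omega_1$ such that every
$x\in2^{\omega_1}$ satisfies $d_\delta\not\le^*F(x\rest\delta)$ for stationarily
many $\delta$.

\begin{prop}\label{omega1}~
\begin{enumerate}
\item The triple $(\lambda,\kappa,\omega_1)$ is realized whenever
      $\lambda\in\{1,2,\omega\}$ and $\omega_1\le\kappa\le\gc$.
\item If $\gb>\omega_1$ or $\diamondsuit(\gb)$ holds, then
      $(\omega_1,\omega_1,\omega_1)$ and $(\omega_1,\cof(\CN),\omega_1)$ are
      realized.
\end{enumerate}
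\end{prop}

\proof If $\gb>\omega_1$, the lower half of a Hausdorff gap in
$(\omega^\omega,\prec)$ has type $(\omega_1,\omega_1,\omega_1)$ by Lemma
\ref{roth}. If $\gb=\omega_1$, that lemma and the functions $r_\alpha$ show that the
constant functions have type $(\omega,\omega,\omega_1)$. By Proposition
\ref{change}, it only remains to realize $(\omega_1,\omega_1,\omega_1)$ from
$\diamondsuit(\gb)$.

For each countable limit $\delta$ fix an increasing cofinal sequence
$\la\delta_n:n\in\omega\ra$. Given functions $h$ and
$\la g_\alpha:\alpha<\delta\ra$, put $G_n=\min_{j\le n}g_{\delta_j}$. Let $F$ assign
to these data the function whose value at $n$ is the least $m\ge n$ with
$h(m)<G_n(m)$, or $0$ if there is none. With the usual coding of the data in
$2^\delta$, for club many $\delta$, this is a Borel map. Let the $d_\delta$ be given
by $\diamondsuit(\gb)$.

We construct functions with $f_\alpha\prec f_\beta\prec g_\beta\prec g_\alpha$ for
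$\alpha<\beta<\omega_1$, starting from $f_0=0$ and $g_0=\id$. At successors we
interpolate. At a limit $\delta$ choose $0=p_0<p_1<\cdots$ such that
$p_{n+1}>d_\delta(n)$, and $G_n(m)\ge f_{\delta_j}(m)+n$ whenever $n\ge1$, $j\le n$
and $m\ge p_n$. Let $f_\delta$ equal $G_n$ on $[p_n,p_{n+1})$. Then
$f_\alpha\prec f_\delta\prec g_\alpha$ for $\alpha<\delta$, and we choose
$g_\delta$ by countable interpolation.

Suppose that $g_\alpha\not\le^*h$ for all $\alpha$. At some limit $\delta$, the
value $m$ of the associated function at $n$ is less than $d_\delta(n)$ for
infinitely many $n$. For these $n$ we have $n\le m<p_{n+1}$, and so
$f_\delta(m)\ge G_n(m)>h(m)$. Hence the $g_\alpha$ are coinitial in
$\{f_\alpha:\alpha<\omega_1\}\dn$, and the chain of the $f_\alpha$ has the required
type. \qed

\section{A model with few countably directed families}

The Sacks model is the extension $V[G]$ of a model $V$ of CH by the countable
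support iteration of Sacks forcing of length $\omega_2$.

\begin{theorem}\label{main}
In the Sacks model every P-ideal on $\omega$ is generated by at most $\aleph_1$
sets. Consequently, every $\CF\sub\omega^\omega$ with $\gb(\CF)>\omega$ satisfies
$\gb(\CF)=\gd(\CF)=\aleph_1<\gc$.
\end{theorem}

The second assertion follows from the first. The sets $\{(n,m):m\le f(n)\}$ are
ordered by $\sub^*$ as the functions $f$ are by $\le^*$, and for $f\in\CF$ they
generate a P-ideal. The first assertion is proved in the next three subsections.

\subsection{Prisms and boxes}

Let $C=2^\omega$ and let $a$ be a countable set of ordinals. For $x\in C^a$ we
write $x\rest\gamma$ for the restriction of $x$ to $a\cap\gamma$, and similarly for
subsets of $C^a$. A {\em parametrization} is a continuous $h:C^a\to C^a$ such that,
for every ordinal $\gamma$,
\[ h(x)\rest\gamma=h(y)\rest\gamma\iff x\rest\gamma=y\rest\gamma. \]
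Its range is a {\em prism} with support $a$. For countable $b\supseteq a$ we
identify a prism $P$ with the prism $P\times C^{b\sm a}$, and we treat functions on
$C^a$ in the same way. Thus countably many such objects always have a common
support. In a forcing extension, closed sets and continuous maps are interpreted
by their codes.

Write $s=\la s_\xi:\xi<\omega_2\ra$ for the sequence of Sacks reals, and $G_\eta$
for the generic filter on the first $\eta$ stages. We use the following standard
facts; see \cite{Kan,CP1,CP2} for the first and \cite{BL,BJ} for the others.

\begin{description}
\item[S1:] The iteration of length $\eta$ is equivalent to the set of prisms with
support contained in $\eta$, ordered by inclusion. A prism $P\sub C^a$ forces
$\dot s\rest a\in P$. For every name $\dot x$ for a real in this iteration,
densely many prisms force $\dot x=\varphi(\dot s)$ for some continuous map
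$\varphi$ of the ground model, defined on some $C^a$ with $a\sub\eta$ countable.
\item[S2:] For $\delta<\omega_2$, the model $V[G]$ is an extension of $V[G_\delta]$
by the Sacks iteration of $V[G_\delta]$ indexed by $[\delta,\omega_2)$.
\item[S3:] The iteration is proper and $\omega^\omega$-bounding, and has the
$\aleph_2$-chain condition. CH holds in $V[G_\eta]$ for $\eta<\omega_2$, every real
of $V[G]$ lies in such a model, and $\gc=\aleph_2$ in $V[G]$.
\end{description}

Three elementary properties of prisms will also be needed.

\begin{description}
\item[P1:] A parametrization $h$ of $P$ induces a parametrization $h_\gamma$ of
$P\rest\gamma$. If $r$ parametrizes $R\sub P\rest\gamma$, then
$P\wedge R=\{x\in P:x\rest\gamma\in R\}$ has a parametrization inducing $r$. To
get it, apply $h_\gamma^{-1}\circ r$ to the coordinates below $\gamma$ and then
apply $h$.
\item[P2:] If $a\sub b$, the projection to $C^a$ of a prism $h[C^b]$ contains a
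prism. A parametrization is obtained by extending $x\in C^a$ by zeros, applying
$h$ and restricting to $a$. This preserves the first coordinate at which two
points differ.
\item[P3:] For countable $\Lambda$, a set which is comeager in a nonempty open
subset of $C^\Lambda$ contains a product of perfect sets, by the usual fusion
argument (see \cite{CP2}). Hence a set which is comeager in a nonempty relatively
open subset of a prism contains a prism. In particular, if a prism $P$ forces that
$\dot s$ lies in a closed set $K$ of the ground model, then $P\sub K$.
\end{description}

The boxes defined next are a form of the splitting systems of \cite{Kan}.

\begin{defn}
A box is a finite nonempty family $Q=\la Q_i:i\in J\ra$ of prisms such that for
$i\ne j$ there is an ordinal $\Delta(i,j)$ with
\[ Q_i\rest\Delta(i,j)=Q_j\rest\Delta(i,j),\qquad
   Q_i\rest(\Delta(i,j)+1)\cap Q_j\rest(\Delta(i,j)+1)=\emptyset. \]
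Put $\Delta(i,i)=\omega_2$. A refinement of $Q$ is a box $\la Q'_i:i\in J\ra$ with
$Q'_i\sub Q_i$ and the same function $\Delta$. A configuration of $Q$ is a tuple
$w\in\prod_iQ_i$ such that $w_i\rest\Delta(i,j)=w_j\rest\Delta(i,j)$ for all $i,j$.
\end{defn}

Note that $\Delta(i,l)\ge\min\{\Delta(i,j),\Delta(j,l)\}$. On any common countable
support, the configurations form a compact metrizable space $\Conf(Q)$.

\begin{lemma}\label{box}
Let $Q=\la Q_i:i\in J\ra$ be a box.
\begin{enumerate}
\item If $R\sub Q_i$ is a prism, some refinement $Q'$ has $Q'_i=R$.
\item $\Conf(Q)\neq\emptyset$. If $E$ is comeager in a nonempty open subset of
      $\Conf(Q)$, some refinement $Q'$ has $\Conf(Q')\sub E$.
\item For each coordinate $\xi$ there is a box
      $\la Q_{i\varepsilon}:i\in J,\ \varepsilon<2\ra$ with
      $Q_{i\varepsilon}\sub Q_i$, in which $\Delta(i\varepsilon,j\varepsilon')$ is
      $\Delta(i,j)$ if $\varepsilon=\varepsilon'$, and $\min\{\Delta(i,j),\xi\}$
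      otherwise.
\end{enumerate}
\end{lemma}

\proof For 1 put $Q'_j=Q_j\wedge(R\rest\Delta(i,j))$. Let $\gamma=\Delta(j,l)$. If
$\Delta(i,j)\ge\gamma$ then $\Delta(i,l)\ge\gamma$, and $Q'_j\rest\gamma$ and
$Q'_l\rest\gamma$ both equal $R\rest\gamma$. Otherwise $\Delta(i,j)$ and
$\Delta(i,l)$ are the same ordinal $\beta<\gamma$, and both projections equal
$(Q_j\rest\gamma)\wedge(R\rest\beta)$.

For 2 and 3 we choose parametrizations $h_i$ of $Q_i$, on a common support $a$,
such that $h_i$ and $h_j$ induce the same map below $\Delta(i,j)$. This is done one
index at a time. Given a new $j$, take an earlier $i$ with $\Delta(i,j)$ largest,
and use P1 to make $h_j$ agree with $h_i$ below $\Delta(i,j)$. For any other earlier
$l$ we have $\Delta(l,i)\ge\Delta(l,j)$, so $h_j$ also agrees with $h_l$ as
required.

Now $\la h_i(u_i):i\in J\ra$ is a configuration exactly when $u_i(\xi)=u_j(\xi)$ for
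all $\xi\in a\cap\Delta(i,j)$. Put $[i]_\xi=\{j:\Delta(i,j)>\xi\}$ and
$\Lambda=\{(\xi,[i]_\xi):\xi\in a,\ i\in J\}$. We have obtained a homeomorphism of
$C^\Lambda$ with $\Conf(Q)$. It carries a product $\prod_\lambda K_\lambda$ of
perfect sets onto $\Conf(Q')$, where $Q'$ is the refinement
\[ Q'_i=h_i\Big[\prod_{\xi\in a}K_{(\xi,[i]_\xi)}\Big]. \]
So 2 follows from P3. For 3 we may assume $\xi\in a$, and we put
$Q_{i\varepsilon}=h_i[\{u:u(\xi)(0)=\varepsilon\}]$. \qed

\subsection{Reflecting a P-ideal}

Let $\dot\CI$ be a name which every condition forces to be a P-ideal, and let
$\CI$ be its value in $V[G]$. In $V$, take a large regular $\chi$ and an elementary
submodel $M$ of $H(\chi)$ of size $\aleph_1$, closed under countable sequences and
containing $\dot\CI$ and the forcing. Put
\[ \delta=M\cap\omega_2,\qquad N=V[G_\delta],\qquad \CI_0=\CI\cap N. \]
We shall show that $\CI_0$ generates $\CI$.

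By the chain condition, an antichain which belongs to $M$ is a subset of $M$, so
its members have support contained in $\delta$. Together with S1 this shows that
$M[G]$ and $N$ have the same reals. Moreover $M[G]$ is an elementary submodel of
$H(\chi)^{V[G]}$ containing all countable ordinals. We get two reflection
principles for statements about $H(\chi)^{V[G]}$ whose parameters are $\CI$ and
reals of $N$.

\begin{description}
\item[R1:] The truth of such a statement is the same for all generic $G$ extending
$G_\delta$. Indeed, $M$ contains a maximal antichain deciding it.
\item[R2:] If such a statement asserts that there is a real with some property,
and is true, then there is such a real in $N$. If it asserts that there is a set of
at most $\aleph_1$ reals with some property, and is true, then there is such a set
contained in $N$.
\end{description}

In particular $\CI_0$ belongs to $N$ and is a P-ideal there. Until the end of the
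proof of Theorem \ref{main} we regard $N$ as the ground model, so that supports are
subsets of $[\delta,\omega_2)$. When applying R1 and R2 we replace a support by its
order type, so that prisms and continuous maps are coded by reals.

Call $(P,\varphi)$ {\em admissible} if $P\sub C^a$ is a prism,
$\varphi:C^a\to\CP(\omega)$ is continuous, and $P\Vdash\varphi(\dot s)\in\dot\CI$.
The next proposition will let us cover arbitrarily long finite pieces of values of
$\varphi$, starting at places $k_n$ which are fixed in advance.

\begin{prop}\label{bridge}
Let $(P,\varphi)$ be admissible and let $P_n\sub P$ be prisms for $n\in\omega$.
Then there are continuous maps $\psi_n:C\to\CP(\omega)$ and integers $k_n$ such
that:
\begin{enumerate}
\item the set $D=\{z\in C:\bigcup_n(\psi_n(z)\sm k_n)\in\CI_0\}$ is nonmeager;
\item for every $n$ and every nonempty open $U\sub C$, there is a prism
      $P'\sub P_n$ with $\varphi[P']\sub\psi_n[U]$.
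\end{enumerate}
\end{prop}

\proof Let $a$ be a common support. Call a compact subset of $C^a$ {\em thin} if it
contains no prism. By R2 and absoluteness, thinness of a set coded in $N$ means the
same in $N$ and in $V[G]$. The point $s\rest a$ lies in no thin set $K$ coded in
$N$. For a prism forcing $\dot s\rest a\in K$ would project into $K$ by P3, and
then $K$ would contain a prism by P2.

\begin{claim}
In $V[G]$, the set $Y_n=\{y\in P_n:\varphi(y)\in\CI\}$ is not covered by $\aleph_1$
thin sets.
\end{claim}

\proof By R1 we may assume that $P_n\in G$, so that $s\rest a\in Y_n$. If there
were such a cover, R2 would give one consisting of sets coded in $N$. But none of
these contains $s\rest a$. \qed

Since $N$ satisfies CH, we can choose in $V[G]$ points $y_n\in Y_n$ which lie in no
thin set coded in $N$. As $\CI$ is a P-ideal, there are integers $k_n$ with
\[ \bigcup_n(\varphi(y_n)\sm k_n)\in\CI. \]
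These integers may be increased, so by S3 we can take their sequence in $N$.

Return to $N$. By S1 there are a prism $P^*$, continuous maps $\pi_n:P^*\to C^a$
and a sequence $\la k_n:n\in\omega\ra$ such that $P^*$ forces the points
$y_n=\pi_n(\dot s)$ to have all these properties. By P3, $\pi_n[P^*]\sub P_n$.
Identify $P^*$ with $C$ by a homeomorphism, and put $\psi_n=\varphi\circ\pi_n$.

A comeager subset of $P^*$ contains a prism $R$. This prism forces that some
$z\in R$, namely the generic point, satisfies
$\bigcup_n(\psi_n(z)\sm k_n)\in\dot\CI$. By R2 there is such a $z$ in $N$. Thus $D$
meets every comeager set, which proves 1.

A nonempty open $U\sub P^*$ also contains a prism $R$. Since $R$ forces
$y_n\in\pi_n[R]$, the compact set $\pi_n[R]$ is not thin. Any prism
$P'\sub\pi_n[R]$ satisfies 2. \qed

\subsection{Covering the ideal}

We prove the following statement by induction on $\eta\in[\delta,\omega_2)$.
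\begin{quote}
$(*)_\eta$\quad It is forced that every closed set $K\sub\CP(\omega)$ which is coded
in $V[G_\eta]$ and meets $\CI$ has an element included in a member of $\CI_0$.
\end{quote}
For a fixed $B\in\CI_0$, the assertion that $K$ has an element included in $B$ says
that two compact sets meet, so it is absolute. The case $\eta=\delta$ is an
instance of R2. The induction hypothesis will be used through the next
proposition.

\begin{prop}\label{conf}
Let $\eta>\delta$ and assume $(*)_\gamma$ for $\delta\le\gamma<\eta$. Let
$(P,\varphi)$ be admissible, and let $Q=\la Q_i:i\in J\ra$ be a box with
$Q_i\sub P$ and $\Delta(i,j)<\eta$ for $i\ne j$. Then every comeager subset of
$\Conf(Q)$ contains a $w$ such that $\varphi(w_i)\in\CI_0$ for all $i$.
\end{prop}

\proof By Lemma \ref{box}(2), it is enough to show that every such box has a
configuration with all its values in $\CI_0$. Suppose that $\delta\le\gamma<\eta$
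and that $\gamma\le\Delta(i,j)$ for all $i,j$. In the extension, consider the
compact set
\[ K(Q,\gamma)=\Big\{\bigcup_{i\in J}\varphi(w_i):w\in\Conf(Q),\
      (\forall i)\ w_i\rest\gamma=s\rest(a\cap\gamma)\Big\}, \]
where $a$ is a common support. It is coded in $V[G_\gamma]$. We show by induction on
$|J|$, for all such $\gamma$, that the common projection $Q_i\rest\gamma$ forces
$K(Q,\gamma)$ to meet $\CI$.

By $(*)_\gamma$, this set meets $\CI$ exactly when it has an element included in a
member of $\CI_0$, and that is a statement about $V[G_\gamma]$. By P1, a prism $R$
forces such a statement only if $R\rest\gamma$ does. So it suffices to find a prism
$R$ which forces it and satisfies $R\rest\gamma=Q_i\rest\gamma$.

If $J=\{i\}$, take $R=Q_i$; the generic point is the required configuration.
Otherwise let $\beta$ be the least value of $\Delta$, so that
$\gamma\le\beta<\eta$, and take $R=Q_i\rest\beta$. The equivalence relation
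$\Delta(i,j)>\beta$ divides $Q$ into at least two smaller boxes. By induction, $R$
forces that each of them has a configuration which agrees with $s$ below $\beta$
and has all its values in $\CI$. Since $\Delta$ equals $\beta$ between different
classes, these together form a configuration of $Q$. This completes the induction.

Taking $\gamma=\delta$, we see that in $V[G]$ some configuration of $Q$ has all its
values in $\CI$. By R2 there is one in $N$. \qed

We come to the central construction. We build a countably branching tree of boxes,
and choose in each box a configuration with values in $\CI_0$. One member of
$\CI_0$ covers all these values up to finite errors. Along a suitable branch,
Proposition \ref{bridge} lets us cover the errors too, and the boxes on that branch
fuse to a prism.

\begin{prop}\label{cover}
Let $\eta>\delta$, assume $(*)_\gamma$ for $\delta\le\gamma<\eta$, and let
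$(P,\varphi)$ be admissible. Then there are $B\in\CI_0$ and a prism
$R\sub P\rest\eta$, with support below $\eta$, such that every point of $R$ is
$x\rest\eta$ for some $x\in P$ with $\varphi(x)\sub B$.
\end{prop}

\proof The whole argument takes place in $N$. To keep track of supports, fix a
countable elementary submodel $M_0$ of $H(\chi)^N$ containing
$P,\varphi,\CI_0,\delta$ and $\eta$. The set $a=M_0\cap[\delta,\omega_2)$ is a
support for every prism in $M_0$. Fix a bijection $m\mapsto(\xi_m,l_m)$ of $\omega$
with $(a\cap\eta)\times\omega$.

\step{\ref{cover}.1} For $t\in\omega^m$ we construct a box
$Q^t=\la Q^t_\sigma:\sigma\in2^m\ra\in M_0$ such that
\begin{equation}\label{delta}
 \Delta(\sigma,\tau)=\min\{\xi_j:\sigma(j)\ne\tau(j)\}\qquad(\sigma\ne\tau),
\end{equation}
and a configuration $w^t$ of $Q^t$ with $\varphi(w^t_\sigma)\in\CI_0$ for all
$\sigma$. We begin with $Q^\emptyset=\la P\ra$. Given $Q^t$, we work inside $M_0$.
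We first define all the boxes $Q^{t\cat n}$, and only then $w^t$.

Consider the pairs $(O,\bar U)$, where $O$ is a nonempty basic open subset of
$\Conf(Q^t)$ and $\bar U=\la U^e:e\in2^{m+1}\ra$ is a tuple of nonempty basic open
subsets of $C$. List them as $(O_n,\bar U_n)$, each one infinitely often. By Lemma
\ref{box}(2), choose refinements $R^n$ of $Q^t$ with $\Conf(R^n)\sub O_n$. We shall
refine each $R^n$ finitely many more times without changing its name.

Treat the $e\in2^{m+1}$ one after another. Apply Proposition \ref{bridge} to the
current sequence $\la R^n_{e\rest m}:n\in\omega\ra$, obtaining maps $\psi^e_n$,
integers $k^e_n$ and a nonmeager set $D^e$. Then use Lemma \ref{box}(1) to refine
each $R^n$ so that
\begin{equation}\label{range}
 \varphi[R^n_{e\rest m}]\sub\psi^e_n[U^e_n].
\end{equation}
Later refinements preserve this inclusion.

Let $k_n$ be the maximum of $n$ and the numbers $k^e_n$. By P3 and Lemma
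\ref{box}(1), refine $R^n$ so that, as $x$ ranges over any one $R^n_\sigma$, the
bits $x(\xi_j)(l_j)$ for $j\le m$ are constant and $\varphi(x)\cap k_n$ has a
constant value $v^n_\sigma$. Split $R^n$ at $\xi_m$ by Lemma \ref{box}(3), and call
the result $Q^{t\cat n}$. Then (\ref{delta}) holds for this box, and
$Q^{t\cat n}_e\sub R^n_{e\rest m}$.

The set
\[ W_n=\{w\in\Conf(Q^t):(\forall\sigma\in2^m)\
        \varphi(w_\sigma)\cap k_n=v^n_\sigma\} \]
is open. It meets $O_n$, as is seen by restricting any configuration of $R^n$ to
the support of $Q^t$. Hence, for every $\bar U$ and every $l$, the set
\[ \bigcup\{W_n:n\ge l,\ \bar U_n=\bar U\} \]
is dense and open. By Proposition \ref{conf}, choose $w^t$ in all these sets with
$\varphi(w^t_\sigma)\in\CI_0$ for all $\sigma$. This completes the recursion.

\step{\ref{cover}.2} We choose $B$ and a branch of the tree. Since $\CI_0$ is a
P-ideal, there are $B^*\in\CI_0$ and integers $r_t$ such that
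$\varphi(w^t_\sigma)\sm r_t\sub B^*$ for all $t$ and $\sigma$.

\begin{claim}
For each $t\in\omega^m$ there is $B_t\in\CI_0$ such that, for infinitely many $n$,
\begin{equation}\label{pass}
 (\forall e\in2^{m+1})\quad
 \varphi(w^{t\cat n}_e)\sub\varphi(w^t_{e\rest m})\cup(B_t\sm n)\cup B^*.
\end{equation}
\end{claim}

\proof We use the objects constructed at the node $t$. Given a tuple
$\bar z=\la z^e:e\in2^{m+1}\ra$ of points of $C$, call $n$ {\em good} for $\bar z$ if
$w^t\in W_n$ and
\[ (\forall e)\quad
   \psi^e_n(z^e)\cap r_{t\cat n}=\varphi(w^{t\cat n}_e)\cap r_{t\cat n}. \]
For each $l$, the set of $\bar z$ which have a good $n\ge l$ is open. It is also
dense. Indeed, given $\bar U$, the choice of $w^t$ provides $n\ge l$ with
$\bar U_n=\bar U$ and $w^t\in W_n$, and (\ref{range}) provides $z^e\in U^e$ with
$\psi^e_n(z^e)=\varphi(w^{t\cat n}_e)$.

By the Kuratowski--Ulam theorem, a finite product of nonmeager sets is nonmeager.
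So some $\bar z\in\prod_eD^e$ has infinitely many good $n$. Put
\[ B_t=\bigcup_e\bigcup_n(\psi^e_n(z^e)\sm k_n)\in\CI_0. \]
Let $n$ be good and let $j\in\varphi(w^{t\cat n}_e)$. If $j<k_n$, then
$j\in v^n_{e\rest m}\sub\varphi(w^t_{e\rest m})$. If $k_n\le j<r_{t\cat n}$, then
$j\in\psi^e_n(z^e)\sm k_n\sub B_t\sm n$. If $j\ge r_{t\cat n}$, then $j\in B^*$.
This proves the claim. \qed

Choose $B\in\CI_0$ which includes $B^*\cup\varphi(w^\emptyset_\emptyset)$ and almost
includes every $B_t$. Suppose that all the sets $\varphi(w^t_\sigma)$ are included
in $B$. Take $n$ satisfying (\ref{pass}) and so large that $B_t\sm n\sub B$. Then
all the sets $\varphi(w^{t\cat n}_e)$ are included in $B$. We thus obtain
$b\in\omega^\omega$ such that
\begin{equation}\label{branch}
 (\forall m)(\forall\sigma\in2^m)\quad\varphi(w^{b\rest m}_\sigma)\sub B.
\end{equation}

\step{\ref{cover}.3} We fuse the boxes along $b$. For $u\in2^\omega$ let
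\[ X_u=\bigcap_mQ^{b\rest m}_{u\rest m}\sub C^a. \]
This is a decreasing intersection of compact sets. By (\ref{branch}) each of them
meets the closed set $\{x:\varphi(x)\sub B\}$, so $X_u$ does too. The bit
$x(\xi_m)(l_m)$ of a point $x\in X_u$ depends only on $u\rest(m+1)$. Hence all points
of $X_u$ have the same restriction $h(u)$ to $a\cap\eta$, and $h$ is continuous.

Identify $2^\omega$ with $C^{a\cap\eta}$ by placing the $m$-th bit at
$(\xi_m,l_m)$. We check that $h$ is then a parametrization. Let $\gamma\le\eta$. If
$u(j)=u'(j)$ whenever $\xi_j<\gamma$, then by (\ref{delta}) the prisms
$Q^{b\rest m}_{u\rest m}$ and $Q^{b\rest m}_{u'\rest m}$ have the same projection
below $\gamma$ for every $m$. So $h(u)\rest\gamma=h(u')\rest\gamma$. Otherwise these
projections are disjoint for some $m$, and $h(u)\rest\gamma\ne h(u')\rest\gamma$.
The range $R$ of $h$ is the required prism. This proves Proposition
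\ref{cover}. \qed

\noindent{\bf Proof of Theorem \ref{main}:} Let $\eta>\delta$ and assume
$(*)_\gamma$ for $\delta\le\gamma<\eta$. Suppose that a condition forces
$\dot A\in\dot\CI\cap[\dot T]$, where $\dot T$ is a name for a binary tree in the
iteration below $\eta$, and $[T]$ is the closed set of branches of $T$. By S1 and
P1, the condition has an extension $P$ which forces
$\dot T=\theta(\dot s\rest\eta)$ and $\dot A=\varphi(\dot s)$, for continuous maps
$\theta$ and $\varphi$. Then $(P,\varphi)$ is admissible, and by P3
\[ (\forall x\in P)\quad\varphi(x)\in[\theta(x\rest\eta)]. \]
Take $B$ and $R$ from Proposition \ref{cover}. The set of $z$ such that
$[\theta(z)]$ has an element included in $B$ is closed and includes $R$, and this
inclusion persists in the extension. So $P\wedge R$ forces that $[\dot T]$ has an
element included in $B$. By density, $(*)_\eta$ holds.

Finally let $A\in\CI$. Then $A\in V[G_\eta]$ for some $\eta\in[\delta,\omega_2)$.
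Applying $(*)_\eta$ to $K=\{A\}$, we find a member of $\CI_0$ which includes $A$.
Since $N$ satisfies CH, we have $|\CI_0|\le\aleph_1$. \qed

\subsection{The families in three models}

We use \cite[Theorem 6.6]{MHD} in the following form. Consider a proper countable
support iteration of length $\omega_2$ of Borel partial orders, each equivalent to
the disjoint sum of two copies of itself. If it forces $\gb=\omega_1$, then it forces
$\diamondsuit(\gb)$. This applies to the Sacks and Matet models.

\begin{cor}
The Mathias model and the Matet model both contain a family of type
$(\omega_1,\omega_2,\omega_1)$. The existence of a family with bounding number
$\omega_1$ and dominating number $\gc$ is independent of ZFC $+$ $\gc=\aleph_2$.
\end{cor}

\proof Both models satisfy $\gd=\cof(\CN)=\gc=\aleph_2$. The first satisfies
$\gb=\aleph_2$ and the second $\diamondsuit(\gb)$, so Proposition \ref{omega1}
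applies. Theorem \ref{main} gives the other half of the independence. \qed

In the Sacks model we can now list all the types with infinite dominating number.

\begin{cor}
In the Sacks model, a triple $(\lambda,\kappa,\mu)$ with $\kappa$ infinite is realized
if and only if one of the following holds:
\begin{enumerate}
\item $\lambda\in\{1,2,\omega\}$, $\kappa=\omega$ and $\mu=\omega_1$;
\item $\lambda\in\{1,2,\omega\}$, $\kappa\in\{\omega_1,\omega_2\}$ and
      $\mu\in\{1,\omega,\omega_1\}$;
\item $\lambda=\kappa=\omega_1$ and $\mu\in\{1,\omega,\omega_1\}$.
\end{enumerate}
\end{cor}

\proof We first show that no upper bound exceeds $\omega_1$. Suppose that
$\gb\dn(\CF)$ is uncountable, and fix $v\in\CF\dn$. The sets
$\{(n,m):g(n)\le m<v(n)\}$, for $g\in\CF\dn$ with $g\le v$, generate a P-ideal. By
Theorem \ref{main}, $\CF\dn$ has a coinitial subset of size at most $\aleph_1$, and
such a subset has no $\prec$-lower bound in $\CF\dn$. The remaining restrictions come
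from Theorem \ref{main} and Lemma \ref{roth}.

Conversely, the constant functions have type $(\omega,\omega,\omega_1)$, so
Proposition \ref{change} realizes the triples in 1. As $\gb=\omega_1$ and
$\diamondsuit(\gb)$ holds, Propositions \ref{ctble} and \ref{omega1} realize those in
2 and 3. \qed

Our proof depends on the iteration having length $\omega_2$. We do not know whether
every P-ideal can be $\aleph_1$-generated when $\gc>\aleph_2$.

\begin{thebibliography}{99}

\bibitem{BJ} T. Bartoszy\'nski and H. Judah, {\em Set Theory: On the Structure of
the Real Line}, A K Peters, 1995.

\bibitem{BL} J. E. Baumgartner and R. Laver, Iterated perfect-set forcing,
{\em Ann. Math. Logic} 17 (1979), 271--288.

\bibitem{BS} A. Blass and S. Shelah, There may be simple $P_{\aleph_1}$- and
$P_{\aleph_2}$-points and the Rudin--Keisler ordering may be downward directed,
{\em Ann. Pure Appl. Logic} 33 (1987), 213--243.

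\bibitem{CP1} K. Ciesielski and J. Pawlikowski, Crowded and selective ultrafilters
under the Covering Property Axiom, {\em J. Appl. Anal.} 9 (2003), 19--55.

\bibitem{CP2} K. Ciesielski and J. Pawlikowski, {\em The Covering Property Axiom,
CPA}, Cambridge Tracts in Mathematics 164, Cambridge University Press, 2004.

\bibitem{Fremlin} D. H. Fremlin, The partially ordered sets of measure theory and
Tukey's ordering, {\em Note Mat.} 11 (1991), 177--214.

\bibitem{HH} F. Hern\'andez-Hern\'andez and M. Hru\v s\'ak, Cardinal invariants of
analytic P-ideals, {\em Canad. J. Math.} 59 (2007), 575--595.

\bibitem{Kan} V. Kanovei, On non-wellfounded iterations of the perfect set
forcing, {\em J. Symbolic Logic} 64 (1999), 551--574.

\bibitem{Laf} C. Laflamme, Bounding and dominating number of families of functions
on N, {\em Math. Logic Quart.} 40 (1994), 207--223. Our references follow the
numbering of the arXiv version of April 1993.

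\bibitem{MHD} J. T. Moore, M. Hru\v s\'ak and M. D\v zamonja, Parametrized
$\diamondsuit$ principles, {\em Trans. Amer. Math. Soc.} 356 (2004), 2281--2306.

\bibitem{Scheepers} M. Scheepers, Gaps in $\omega^\omega$, in {\em Set Theory of the
Reals}, Israel Math. Conf. Proc. 6 (1993), 439--561.

\end{thebibliography}

\end{document}
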